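\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\GG}{{\mathbb G}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Quantum groups of regular growth]
{Quantum groups of regular polynomial growth as compact quantum metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

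\begin{document}

\begin{abstract}
A length function on the irreducible representations of a compact quantum group
$\GG$ determines a Dirac operator on $L^2(\GG)$, and hence Connes' metric on the
state space of $C(\GG)$. We prove that this metric induces the weak-$*$ topology
whenever the volume $V(r)$ of balls has bounded doubling, and more generally whenever
$\sum_n 2^{-n}(V(2^{n+3})/V(2^n))^{1/2}$ converges. This covers all word lengths for
compact Lie groups, for their Kac type deformations, and for the half-liberated
orthogonal groups. On a natural family of examples the summability condition is also
necessary. The main estimate makes no use of a coproduct. It applies to filtered
C*-algebras with a trace, and under bounded doubling it also determines their metric
dimension.
\end{abstract}

\maketitle

\section{Introduction}

Compact quantum groups form a class of non-commutative spaces that contains both the
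compact groups and the duals of discrete groups. Connes \cite{Cn} used the Dirac
operator of a spectral triple to define a metric on the state space of the underlying
algebra, and he illustrated this with length functions on discrete groups. Rieffel
\cite{R1,R2} singled out the case in which the metric induces the weak-$*$ topology.
One then speaks of a compact quantum metric space. Word lengths have this property on
$\bZ^n$ \cite{R3} and on hyperbolic groups \cite{OR}. Christ and Rieffel \cite{CR}
proved it for all length functions of bounded doubling, and so for word lengths on
nilpotent-by-finite groups. Later positive results concern twisted group algebras
\cite{LW}, crossed products \cite{AKK} and direct products \cite{AK2}, while Klisse
\cite{Kl} has found word lengths for which the property fails.

The same spectral triple can be formed for any compact quantum group with a length
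function, and here much less is known. Bhowmick, Voigt and Zacharias \cite{BVZ},
following \cite{AC}, obtained quantum metrics from rapid decay by replacing the
commutator with an iterated commutator of high order. Peng and Wang \cite{PW} also use
iterated commutators; for a connected compact Lie group $G$ their order exceeds
$\dim G-1$. The problem for Connes' metric itself was taken up by Austad and Kyed
\cite{AK1}. For coamenable quantum groups of Kac type they reduced it to the algebra of
central functions, and they solved it for $SU(2)$, $SO(3)$, $O_2^+$ and $S_4^+$, whose
fusion rules all have rank one. To our knowledge the quantum counterpart of the theorem
of Christ and Rieffel has remained open, even for $SU(3)$.

Here we prove that counterpart, under a growth hypothesis weaker than bounded doubling.
We deduce it from a theorem on filtered C*-algebras in which no group or quantum group
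appears.

To state the results, let $\GG$ be a compact quantum group; see \cite{NT} for
background. We write $\Irr(\GG)$ for the set of classes of irreducible
representations, $\Pol(\GG)$ for the span of their matrix coefficients, $h$ for the
Haar state, and $C(\GG)$ for the reduced C*-algebra, which acts on $L^2(\GG)$. If $h$
is a trace then $\GG$ is of \emph{Kac type}. A \emph{proper length function} \cite{Ve}
is a map $\ell:\Irr(\GG)\to[0,\infty)$ such that
\begin{enumerate}
\item $\ell(\alpha)=0$ exactly when $\alpha$ is trivial, and
$\ell(\bar\alpha)=\ell(\alpha)$;
\item $\ell(\gamma)\le\ell(\alpha)+\ell(\beta)$ whenever
$\gamma\subset\alpha\otimes\beta$;
\item each set $\{\alpha:\ell(\alpha)\le r\}$ is finite.
\end{enumerate}
A finite generating subset of $\Irr(\GG)$ that is closed under conjugation defines a
\emph{word length}: $\ell(\alpha)$ is the least number of generators whose tensor
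product contains $\alpha$. The volume function of $\ell$ is
\[
V(r)=\sum_{\ell(\alpha)\le r}(\dim_q\alpha)^2 ,
\]
where $\dim_q$ is the quantum dimension. In the Kac case $\dim_q$ is the ordinary
dimension, and for the dual of a discrete group $V(r)$ counts the points of a ball.

\begin{defn}\label{growth}
A non-decreasing function $V:[0,\infty)\to[1,\infty)$ has
\begin{enumerate}
\item \emph{strong polynomial growth} of degree $d$ if
$C^{-1}r^d\le V(r)\le Cr^d$ for some $C$ and all $r\ge1$;
\item \emph{bounded doubling} if $V(2r)\le CV(r)$ for some $C$ and all $r>0$;
\item \emph{summable doubling} if
\begin{equation}\label{series}
\sum_{n=0}^\infty 2^{-n}\Big(\frac{V(2^{n+3})}{V(2^n)}\Big)^{1/2}<\infty .
\end{equation}
\end{enumerate}
We apply these terms to a length function when they apply to its volume function.
\end{defn}

The first two notions are taken from \cite{CR}. The next proposition is proved in
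Section~\ref{examples}, where examples are given.

\begin{prop}\label{compare}
{\rm(a)} Strong polynomial growth implies bounded doubling, which implies summable
doubling. Summable doubling also holds if $C^{-1}r^{d_1}\le V(r)\le Cr^{d_2}$ for
$r\ge1$, with $d_2-d_1<2$.

{\rm(b)} Let $\GG$ be of Kac type. Every word length for $\GG$ has strong polynomial
growth in each of the following cases:
\begin{itemize}
\item[(i)] $\GG$ has the same fusion rules and dimensions as a compact Lie group $G$,
in which case the degree is $\dim G$;
\item[(ii)] $\Pol(\GG)$ is a finitely generated left module over a finitely generated
commutative subalgebra.
\end{itemize}
\end{prop}

Let $D$ be the self-adjoint operator on $L^2(\GG)$ that multiplies the matrix
coefficients of $\alpha$ by $\ell(\alpha)$. For $a\in\Pol(\GG)$ the commutator $[D,a]$
is bounded, and we put $L_D(a)=\|[D,a]\|$.

\begin{defn}[\cite{R2}]
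Let $\cA$ be a dense unital $*$-subalgebra of a C*-algebra $A$, and let $L$ be a
seminorm on $\cA$ with $L(1)=0$ and $L(a^*)=L(a)$. Then $L$ is a \emph{Lip-norm} if
\[
\rho_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:a\in\cA,\ L(a)\le1\}
\]
is a metric on the state space of $A$ that induces the weak-$*$ topology.
\end{defn}

Our principal result is the following.

\begin{thm}\label{main}
Let $\GG$ be a compact quantum group with a proper length function of summable
doubling. Then $L_D$ is a Lip-norm on $C(\GG)$. In particular, this holds for every
word length on each of the quantum groups in Proposition~\ref{compare}{\rm(b)}.
\end{thm}

The theorem is new for discrete groups as well, since \eqref{series} allows
super-polynomial growth. For the family of groups in Proposition~\ref{sharp},
condition \eqref{series} is necessary as well as sufficient.

The natural setting for the proof is that of Voiculescu \cite{Vo} and of Ozawa and
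Rieffel \cite{OR}. Let $A$ be a unital C*-algebra with a faithful tracial state $\tau$.
We regard $A$ both as a subspace of $H=L^2(A,\tau)$, with
$\langle x,y\rangle=\tau(x^*y)$, and as acting on $H$ by left multiplication. A
\emph{filtration} is an increasing family $(A_r)_{r\ge0}$ of finite-dimensional
subspaces, with dense union $\cA$, such that
\[
A_0=\bC1,\qquad A_r^*=A_r,\qquad A_rA_s\subset A_{r+s},\qquad A_r=\bigcap_{s>r}A_s .
\]
Let $Q_r$ be the orthogonal projection onto $A_r$, and let $D$ be the positive operator
whose spectral projection for $[0,r]$ is $Q_r$. Again $L_D(a)=\|[D,a]\|$ for
$a\in\cA$. Given an orthonormal basis $(e_i)$ of $A_r$, put
\[
K_r=\sum_ie_ie_i^*,\qquad V(r)=\tau(K_r)=\dim A_r .
\]
The element $K_r$ does not depend on the basis, and $K_r\ge1$ because the basis may be
chosen to contain $1$. In the commutative case $K_r$ is the diagonal of the
Christoffel--Darboux kernel.

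\begin{defn}
The filtration is \emph{homogeneous} if $K_r=V(r)1$ for all $r$. It is
\emph{quasi-homogeneous} if $C^{-1}V(r)\le K_r\le CV(r)$ for some $C$ and all $r$.
\end{defn}

\begin{thm}\label{filtered}
The seminorm $L_D$ is a Lip-norm on $A$ in each of the following cases:
\begin{itemize}
\item[(a)] the filtration is homogeneous and $V$ has summable doubling;
\item[(b)] the filtration is quasi-homogeneous and $V$ has bounded doubling.
\end{itemize}
\end{thm}

We shall check the following criterion, which is Proposition~1.3 of \cite{OR} in our
setting.

\begin{prop}\label{criterion}
The seminorm $L_D$ is a Lip-norm if and only if the set
\[
\cB=\{a\in\cA:\tau(a)=0,\ L_D(a)\le1\}
\]
is totally bounded in $A$.
\end{prop}

Behind Theorem~\ref{filtered} lies an explicit approximation estimate. For $r>0$,
with $(e_i)$ as above, define
\begin{equation}\label{Sr}
S_r(a)=\sum_iQ_{4r}(ae_i)\,e_i^*K_r^{-1}.
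\end{equation}
This is a non-commutative de la Vall\'ee Poussin mean. It is independent of the basis,
and its range lies in $A_{5r}K_r^{-1}$.

\begin{prop}\label{jackson}
Let $a\in\cA$. In case {\rm(a)} of Theorem~\ref{filtered}, for each integer $k\ge0$,
\[
\|a-S_{2^k}(a)\|\le\tfrac12L_D(a)\sum_{n\ge k}
2^{-n}\Big(\frac{V(2^{n+3})}{V(2^n)}\Big)^{1/2}.
\]
In case {\rm(b)} there is a constant $C$, independent of $a$, such that
\[
\|a-S_r(a)\|\le Cr^{-1}L_D(a)\qquad\text{for all }r>0 .
\]
\end{prop}

The rate $r^{-1}$ is optimal, and it shows that Kerr's metric dimension equals the
degree of growth (Corollary~\ref{dimension}). In case (a) the Lip-norm property persists
on the largest possible domain (Proposition~\ref{maximal}).

Two ideas of \cite{CR} drive the proof. The first is that $L_D(a)$ controls the
off-diagonal corners $(1-Q_s)aQ_r$. The second is that a cutoff formed by convolving
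two $\ell^2$ functions with separated supports is controlled by one such corner, with
a loss of the square root of a ratio of volumes. Christ and Rieffel apply this twice,
first on a family of annuli and then in the gaps between them. The second application
requires the cutoffs to preserve the corner estimates, which they prove by using
translations. Our new step is to iterate the cutoffs in such a way that two consecutive
ones differ by a single corner (Proposition~\ref{identity}). Translations then play no
part, and the loss is incurred only once.

We note two limits of the results. First, Theorem~\ref{main} says nothing about quantum
groups that are not of Kac type, such as $SU_q(2)$ with $0<q<1$, because their volume
grows exponentially (Lemma~\ref{kac}). Second, for word lengths on groups, Gromov's
theorem turns a polynomial upper bound on $V$ into strong polynomial growth. We prove no
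such statement for quantum groups, so \eqref{series} remains a hypothesis. We know of
no word length with polynomially bounded $V$ that violates it.

\section{Localized inequalities}\label{local}

In this section and the next, $(A,\tau,(A_r))$ is any filtered algebra as above. Let
$M$ be the von Neumann algebra generated by $A$ on $H$. Its elements commute with right
multiplications, and $\tau$ extends to a faithful trace on $M$. For $a\in M$ we set
\[
L_D(a)=\sup_t\big\|[DQ_t,Q_taQ_t]\big\|\in[0,\infty].
\]
On $\cA$ this agrees with the earlier definition. We first record a standard form of
Bernstein's inequality, which shows that $L_D$ is finite on $\cA$.

\begin{prop}\label{bernstein}
If $a\in A_r$ then $L_D(a)\le r\|a\|$.
\end{prop}

\begin{proof}
Let $P_\lambda$ denote the eigenprojections of $D$. Both $a$ and $a^*$ map $A_\mu$ into
$A_{\mu+r}$, so $P_\lambda aP_\mu=0$ when $|\lambda-\mu|>r$. Hence for $\xi,\eta\in\cA$
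the function
\[
\phi(t)=\langle\eta,e^{itD}ae^{-itD}\xi\rangle
\]
is a finite sum of exponentials with frequencies in $[-r,r]$. It is bounded on $\bR$ by
$\|a\|\|\xi\|_2\|\eta\|_2$. The classical inequality of Bernstein gives
$|\langle\eta,[D,a]\xi\rangle|=|\phi'(0)|\le r\|a\|\|\xi\|_2\|\eta\|_2$.
\end{proof}

The next inequality is Proposition~2.1 of \cite{CR}. Its proof there does not depend on
the group, and we reproduce the argument in operator form.

\begin{prop}\label{corner}
If $a\in M$ and $0\le r<s$, then
\[
\|(1-Q_s)aQ_r\|\le(s-r)^{-1}L_D(a).
\]
\end{prop}

\begin{proof}
Fix $t>s$ and put $X=(Q_t-Q_s)aQ_r$. The operator $Y=DX-XD$ is a compression of
$[DQ_t,Q_taQ_t]$, so $\|Y\|\le L_D(a)$. We have $D\ge s$ on the range of $Q_t-Q_s$, and
$0\le D\le r$ on the range of $Q_r$. From $X=D^{-1}Y+D^{-1}XD$ we get
$s\|X\|\le\|Y\|+r\|X\|$. Now let $t\to\infty$.
\end{proof}

Following \cite{CR}, we introduce the seminorm
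\[
J_D(a)=\sup_{r>0}\,r\,\|(1-Q_{2r})aQ_r\| .
\]
Proposition~\ref{corner} gives $J_D\le L_D$.

Finally, let $\lambda_1$ be the least positive eigenvalue of $D$. (We may assume
$A\ne\bC$.) Applying $[DQ_t,Q_taQ_t]$ to the vector $1$ gives
$\|DQ_ta\|_2\le L_D(a)$. Since $\ker D=\bC1$, it follows that
\begin{equation}\label{poincare}
\|a\|_2\le\lambda_1^{-1}L_D(a)\qquad\text{if }a\in M\text{ and }\tau(a)=0 .
\end{equation}

\section{Cutoff operators}\label{cutoffs}

We want to write $a-S_r(a)$ as a sum of terms, each of which depends on one corner
of $a$. The case of a discrete group suggests how to do this. Let $\chi_r$ be the
indicator function of the ball of radius $r$, and let $k_r=\chi_r/V(r)$. Then $S_r$
multiplies Fourier coefficients by $\chi_{4r}*k_r$. In passing from $S_r$ to $S_{2r}$
both factors of this convolution change, and the difference is not visibly given by a
corner. Consider instead the cutoffs
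\[
\chi_{4r_n}*w_n,\qquad w_n=k_{r_n}*\dots*k_{r_1},\qquad r_{n+1}\ge2r_n .
\]
Two consecutive ones differ by
\[
(\chi_{4r_{n+1}}*k_{r_{n+1}}-\chi_{4r_n})*w_n .
\]
The first factor vanishes on the ball of radius $4r_n$, and the second is supported in
the ball of radius $2r_n$. So this is a cutoff of the kind estimated in \cite{CR}. We
now carry out the same construction with no group at hand.

\subsection{Multiplication and splitting}

\begin{notation}\label{not}
For $r>0$ put
\[
V_+(r)=\|K_r\|,\qquad V_-(r)=\|K_r^{-1}\|^{-1},\qquad
\gamma(r)=\big(V_+(r)/V_-(r)\big)^{1/2}.
\]
Since $\tau$ is a trace and $A_r^*=A_r$, we can choose an orthonormal basis $(e^r_i)$ of
$A_r$ that consists of self-adjoint elements. Put $f^r_i=e^r_iK_r^{-1}$. Then
\begin{equation}\label{rows}
\sum_ie^r_if^r_i=1,\qquad \sum_i(e^r_i)^2=K_r,\qquad
\sum_i(f^r_i)^*f^r_i=K_r^{-1}.
\end{equation}
Define $m_r:H\otimes H\to H$ and $U_r:H\otimes H\to H\otimes H$ by
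\[
m_r(x\otimes\xi)=(Q_rx)\,\xi,\qquad
U_r(x\otimes\xi)=\sum_ixe^r_i\otimes f^r_i\xi .
\]
\end{notation}

We shall use the elementary inequality
\begin{equation}\label{CS}
\Big\|\sum_ix_i\,y\,z_i\Big\|\le
\Big\|\sum_ix_ix_i^*\Big\|^{1/2}\,\|y\|\,\Big\|\sum_iz_i^*z_i\Big\|^{1/2}
\end{equation}
for Hilbert space operators. It follows by writing the sum as the product of a row, a
diagonal matrix and a column.

\begin{lem}\label{basic}
Let $r,s>0$.
\begin{itemize}
\item[(a)] $\|m_r\|=V_+(r)^{1/2}$.
\item[(b)] $\|U_r\|\le\gamma(r)$, and $U_r$ commutes with $a\otimes1$ for all $a\in M$.
\item[(c)] If $t\ge r+s$, then $m_tU_r(Q_s\otimes1)=m_s$.
\end{itemize}
\end{lem}

\begin{proof}
We have $m_r^*\xi=\sum_ie^r_i\otimes e^r_i\xi$. Thus
$\|m_r^*\xi\|^2=\langle\xi,K_r\xi\rangle$, which gives (a).

Let $R(b)$ denote right multiplication by $b$ on $H$. Since $\tau$ is a trace,
$\|R(b)\|\le\|b\|$ and $R(b)^*=R(b^*)$. Now
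\[
U_r=\sum_i(R(e^r_i)\otimes1)(1\otimes f^r_i),\qquad
\sum_iR(e^r_i)R(e^r_i)^*=R(K_r).
\]
The first formula shows that $U_r$ commutes with $a\otimes1$. The norm estimate follows
from \eqref{rows} and \eqref{CS}.

For (c), let $x\in A_s$. Each $xe^r_i$ lies in $A_t$, so by \eqref{rows},
\[
m_tU_r(x\otimes\xi)=\sum_ixe^r_if^r_i\xi=x\xi=m_s(x\otimes\xi). \qedhere
\]
\end{proof}

\subsection{Iterated cutoffs}

Fix positive numbers $r_1,r_2,\dots$ with $r_{n+1}\ge2r_n$. Note that
$r_1+\dots+r_n\le2r_n$. For a multi-index $I=(i_1,\dots,i_n)$ write
\[
e_I=e^{r_1}_{i_1}\cdots e^{r_n}_{i_n},\qquad
f_I=f^{r_n}_{i_n}\cdots f^{r_1}_{i_1}.
\]
Then $e_I\in A_{2r_n}$. Summing first over $i_n$, then over $i_{n-1}$, and so on, we
obtain from \eqref{rows} that
\begin{equation}\label{multi}
\sum_Ie_If_I=1,\qquad
\sum_Ie_Ie_I^*\le\prod_{j\le n}V_+(r_j),\qquad
\sum_If_I^*f_I\le\prod_{j\le n}V_-(r_j)^{-1}.
\end{equation}
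Define $W_n:H\to H\otimes H$ by
\[
W_n\xi=U_{r_n}\cdots U_{r_1}(1\otimes\xi)=\sum_Ie_I\otimes f_I\xi .
\]

\begin{lem}\label{Wn}
We have $W_n=(Q_{2r_n}\otimes1)W_n$ and
\[
\|W_n\|\le\gamma(r_1)\cdots\gamma(r_{n-1})\,V_-(r_n)^{-1/2}.
\]
\end{lem}

\begin{proof}
The first assertion holds because $e_I\in A_{2r_n}$. For the second, put
$Z\xi=\sum_ie^{r_n}_i\otimes f^{r_n}_i\xi$. The $e^{r_n}_i$ are orthonormal, so
$\|Z\xi\|^2=\langle\xi,K_{r_n}^{-1}\xi\rangle$ and $\|Z\|=V_-(r_n)^{-1/2}$. With $I'$
running over the multi-indices of length $n-1$,
\[
W_n=\sum_{I'}(e_{I'}\otimes1)\,Z\,f_{I'} .
\]
Apply \eqref{CS} and \eqref{multi}.
\end{proof}

For $a\in M$ we define
\begin{equation}\label{Tn}
T_n(a)=m_{4r_n}(a\otimes1)W_n=\sum_IQ_{4r_n}(ae_I)\,f_I .
\end{equation}
The last expression shows that $T_n(a)\in A$ and that $T_1=S_{r_1}$. If
$a\in A_{2r_n}$ then $ae_I\in A_{4r_n}$, and so \eqref{multi} gives
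\begin{equation}\label{reproduce}
T_n(a)=a\qquad\text{for }a\in A_{2r_n}.
\end{equation}

\begin{prop}\label{identity}
For every $a\in M$ and $n\ge1$,
\[
T_{n+1}(a)-T_n(a)=
m_{4r_{n+1}}U_{r_{n+1}}\big((1-Q_{4r_n})aQ_{2r_n}\otimes1\big)W_n .
\]
Consequently
\begin{equation}\label{step}
\|T_{n+1}(a)-T_n(a)\|\le\frac{J_D(a)}{2r_n}
\Big(\frac{V_+(4r_{n+1})}{V_-(r_n)}\Big)^{1/2}
\gamma(r_{n+1})\prod_{j<n}\gamma(r_j).
\end{equation}
\end{prop}

\begin{proof}
Since $W_{n+1}=U_{r_{n+1}}W_n$, Lemma~\ref{basic}(b) gives
\[
T_{n+1}(a)=m_{4r_{n+1}}U_{r_{n+1}}(a\otimes1)W_n .
\]
Since $4r_{n+1}\ge r_{n+1}+4r_n$, Lemma~\ref{basic}(c) gives
\[
T_n(a)=m_{4r_{n+1}}U_{r_{n+1}}(Q_{4r_n}a\otimes1)W_n .
\]
Subtract, and use $W_n=(Q_{2r_n}\otimes1)W_n$. This proves the identity. The corner
that occurs in it has norm at most $J_D(a)/(2r_n)$. The other three factors are
estimated in Lemmas~\ref{basic} and \ref{Wn}.
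\end{proof}

\subsection{Summation over scales}

\begin{proof}[Proof of Proposition~\ref{jackson}]
We prove both estimates with $J_D$ in place of $L_D$. This suffices because
$J_D\le L_D$. For $a\in\cA$ we have $T_n(a)=a$ for all large $n$, by \eqref{reproduce}.
Hence
\begin{equation}\label{telescope}
a-S_{r_1}(a)=\sum_{n\ge1}\big(T_{n+1}(a)-T_n(a)\big).
\end{equation}

In case (a), $V_+=V_-=V$ and $\gamma=1$. Take $r_n=2^{k+n-1}$, so that
$4r_{n+1}=8r_n$. Summing \eqref{step} gives the stated bound.

In case (b), $\gamma_0=\sup_r\gamma(r)$ is finite, and $\gamma_0\ge1$. Take
$r_n=(2\gamma_0)^{n-1}r$. Quasi-homogeneity and bounded doubling provide a constant
$C_1$, independent of $n$ and $r$, such that
\[
V_+(4r_{n+1})=V_+(8\gamma_0r_n)\le C_1^2V_-(r_n).
\]
The right side of \eqref{step} is therefore at most
\[
\frac{C_1\gamma_0^n}{2r_n}J_D(a)=\frac{C_1\gamma_0}{2^nr}J_D(a).
\]
Summation over $n$ gives the bound with $C=C_1\gamma_0$.
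\end{proof}

\begin{proof}[Proof of Theorem~\ref{filtered}]
Let $\varepsilon>0$. By Proposition~\ref{jackson} there is an $r$ such that
$\|a-S_r(a)\|<\varepsilon$ for all $a\in\cB$. By \eqref{poincare}, $\cB$ is bounded in
$H$. Each map $a\mapsto Q_{4r}(ae^r_i)$ is bounded from $H$ into the finite-dimensional
space $A_{4r}$. So $S_r(\cB)$ is a bounded subset of a finite-dimensional subspace of
$A$, and it can be covered by finitely many balls of radius $\varepsilon$. The balls
with the same centres and radius $2\varepsilon$ cover $\cB$. Now apply
Proposition~\ref{criterion}.
\end{proof}

In the homogeneous case there is no need to confine $a$ to $\cA$.

\begin{prop}\label{maximal}
Suppose that the filtration is homogeneous and that $V$ has summable doubling. Then
every $a\in M$ with $L_D(a)<\infty$ belongs to $A$ and satisfies the first estimate of
Proposition~\ref{jackson}. Moreover $L_D$ is a Lip-norm on the algebra of all such $a$.
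\end{prop}

\begin{proof}
Take $r_n=2^{k+n-1}$. By \eqref{step}, $T_n(a)$ converges in norm to some $a'\in A$. We
claim that $a'=a$. Since each $K_r$ is a scalar, $f_I\in A_{2r_n}$. So if
$b\in A_{2r_n}$ then $bf_I^*\in A_{4r_n}$, and
\[
\tau(b^*T_n(a))=\sum_I\langle bf_I^*,Q_{4r_n}(ae_I)\rangle
=\sum_I\tau(f_Ib^*ae_I)=\tau(b^*a),
\]
by the trace property and \eqref{multi}. Thus $\tau(b^*a')=\tau(b^*a)$ for all
$b\in\cA$, which proves the claim. Hence \eqref{telescope} holds for $a$. The rest of
the two preceding proofs applies without change, Proposition~1.3 of \cite{OR} being
valid for any domain.
\end{proof}

\section{Application to quantum groups}\label{quantum}

\subsection{Homogeneity}

To deduce Theorem~\ref{main} we need two facts: the Haar state is a trace, and the
filtration defined by $\ell$ is homogeneous. For polynomially bounded $V$ the first
fact is known \cite{Ve}, and the usual argument also works here.

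\begin{lem}\label{kac}
If $\GG$ is not of Kac type, then the volume function of any proper length function
grows at least exponentially. In particular, it does not have summable doubling.
\end{lem}

\begin{proof}
Each finite-dimensional unitary representation $\alpha$ carries a canonical positive
invertible operator $F_\alpha$ with $\Tr F_\alpha=\Tr F_\alpha^{-1}=\dim_q\alpha$. These
operators are compatible with direct sums and tensor products, and $\GG$ is of Kac type
exactly when they are all equal to $1$ \cite[Chapter~1]{NT}. Suppose that $F_\alpha\ne1$
for some irreducible $\alpha$. The equality of the two traces forces $\|F_\alpha\|>1$.
Some irreducible $\beta\subset\alpha^{\otimes n}$ has $\|F_\beta\|=\|F_\alpha\|^n$, and
therefore $V(n\ell(\alpha))\ge\|F_\alpha\|^{2n}$.

On the other hand, if the terms of \eqref{series} are bounded then
$V(2^{n+1})\le C4^nV(2^n)$. This gives $\log V(r)=O((\log r)^2)$.
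\end{proof}

By an action of $\GG$ on $\cA$ we mean a unital $*$-homomorphism
$\delta:\cA\to\cA\otimes\Pol(\GG)$ that makes $\cA$ a right comodule. It is
\emph{ergodic} if $\delta(a)=a\otimes1$ only for scalar $a$.

\begin{lem}\label{ergodic}
Let $(A,\tau,(A_r))$ be a filtered algebra, and let $\delta$ be an ergodic action of a
compact quantum group $\GG$ on $\cA$. Suppose that
$(\tau\otimes\id)\delta(a)=\tau(a)1$ for all $a$, and that
$\delta(A_r)\subset A_r\otimes\Pol(\GG)$ for all $r$. Then the filtration is homogeneous.
\end{lem}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $A_r$, and write
$\delta(e_j)=\sum_ie_i\otimes w_{ij}$. The matrix $w$ is invertible, its inverse being
obtained by applying the antipode to each entry. Applying $\tau\otimes\id$ to
$\delta(e_j^*e_k)$ shows that $w^*w=1$. Hence $ww^*=1$, and
\[
\delta(K_r)=\sum_{i,l}e_ie_l^*\otimes\sum_jw_{ij}w_{lj}^*=K_r\otimes1 .
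\]
So $K_r$ is a scalar, and that scalar is $\tau(K_r)=V(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{kac}, $\GG$ is of Kac type. So $h$ is a faithful tracial state on
$C(\GG)$, and quantum dimensions are ordinary dimensions. Let $A_r$ be the span of the
matrix coefficients of all $\alpha$ with $\ell(\alpha)\le r$. The axioms for $\ell$ show
that $(A_r)$ is a filtration with union $\Pol(\GG)$. By the orthogonality relations,
its Dirac operator is $D$ and $\dim A_r=V(r)$.

The coproduct is an ergodic action of $\GG$ on $\Pol(\GG)$ that preserves $h$ and each
$A_r$. So the filtration is homogeneous by Lemma~\ref{ergodic}, and
Theorem~\ref{filtered}(a) applies. The last assertion follows from
Proposition~\ref{compare}.
\end{proof}

The same two steps handle quantum homogeneous spaces. Only the growth of the space
matters, not that of the quantum group acting on it.

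\begin{cor}\label{spaces}
In the situation of Lemma~\ref{ergodic}, if $r\mapsto\dim A_r$ has summable doubling,
then $L_D$ is a Lip-norm on $A$.
\end{cor}

\subsection{Metric dimension}

For $\varepsilon>0$ let $N(\varepsilon)$ be the least dimension of a subspace $E\subset A$
such that $\dist(a,E)\le\varepsilon$ for all $a\in\cA$ with $L_D(a)\le1$. Kerr \cite{Ke}
defines the metric dimension to be
\[
\limsup_{\varepsilon\to0}\frac{\log N(\varepsilon)}{\log(1/\varepsilon)} .
\]
For group C*-algebras this invariant is studied in \cite{CJ}.

\begin{cor}\label{dimension}
Suppose that the filtration is quasi-homogeneous and that $V$ has bounded doubling. Then
there is a constant $C'$ such that
\[
V(1/\varepsilon)/C'\le N(\varepsilon)\le C'\,V(1/\varepsilon)
\qquad\text{for all }\varepsilon>0 .
\]
In particular, if $V$ has strong polynomial growth of degree $d$, then the metric
dimension is $d$.
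\end{cor}

\begin{proof}
The range of $S_r$ has dimension at most $V(5r)$. So Proposition~\ref{jackson}, with
$r=C/\varepsilon$, gives $N(\varepsilon)\le V(5C/\varepsilon)$.

For the lower bound put $r=1/(2\varepsilon)$, and let $E$ be a subspace with
$\dim E<\dim A_r$. By the lemma of Krein, Krasnosel'skii and Milman
\cite[Lemma~IV.2.3]{Ka}, there is an $a\in A_r$ with $\|a\|=\dist(a,E)=1/r$.
Proposition~\ref{bernstein} gives $L_D(a)\le1$, while $\dist(a,E)=2\varepsilon$. Hence
$N(\varepsilon)\ge V(1/(2\varepsilon))$. Both bounds are comparable to
$V(1/\varepsilon)$, by bounded doubling.
\end{proof}

Thus a quantum group of Kac type that has the fusion rules and dimensions of a compact
Lie group $G$ has metric dimension $\dim G$ for every word length.

\section{On the growth conditions}\label{examples}

It remains to prove Proposition~\ref{compare} and to show how far the hypotheses reach.

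\begin{proof}[Proof of Proposition~\ref{compare}]
The two implications in (a) are immediate. If $C^{-1}r^{d_1}\le V(r)\le Cr^{d_2}$, then
the $n$th term of \eqref{series} is $O(2^{n(d_2-d_1-2)/2})$, and the series converges
when $d_2-d_1<2$.

For a word length and an integer $k\ge1$, the space $A_k$ is the span $A_1^k$ of the
products of $k$ elements of $A_1$. Recall that if a commutative algebra of Krull
dimension $d$ is generated by a finite-dimensional subspace $B_1\ni1$, then
$\dim B_1^k$ is a polynomial in $k$ of degree $d$ for large $k$. This applies to
$\Pol(G)$ for a compact Lie group $G$, with $d=\dim G$. In the Kac case $V$ depends only
on the fusion rules, the dimensions and the generating set. So (i) follows.

For (ii), write $\Pol(\GG)=\sum_{l=1}^mBx_l$, where $B$ is commutative and finitely
generated and $x_1=1$. Choose a finite-dimensional generating subspace $B_1\ni1$ of $B$
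so large that $x_jA_1\subset\sum_lB_1x_l$ for all $j$. By induction,
$A_k\subset\sum_lB_1^kx_l$. Also $B_1\subset A_p$ for some integer $p\ge1$, so that
$B_1^k\subset A_{pk}$. Hence
\[
\dim A_k\le m\dim B_1^k\le m\dim A_{pk},
\]
and strong polynomial growth follows.
\end{proof}

\begin{exam}
Case (i) of Proposition~\ref{compare}(b) includes every compact Lie group, connected or
not. It also includes the deformations of compact Lie groups along tori \cite{R4}, and
the four examples of \cite{AK1}.
\end{exam}

\begin{exam}
The half-liberated orthogonal group $O_N^*$ is of Kac type; see \cite{BV}, where its
polynomial growth is proved. Its algebra is generated by the self-adjoint entries
$u_{ij}$ of an orthogonal matrix, subject to $abc=cba$ for any three entries $a,b,c$.
For four entries we get $abcd=cbad=cdab$. So the products of two entries generate a
commutative subalgebra, over which $\Pol(O_N^*)$ is generated by $1$ and the $u_{ij}$.
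This is case (ii).

The entries $u_{11},\dots,u_{1N}$ generate the algebra of the half-liberated sphere
\cite{BG}. Filter it by degree, and restrict to it the Haar state and the coproduct. The
argument for (ii) gives strong polynomial growth, and Corollary~\ref{spaces} applies.
\end{exam}

\begin{exam}
Let $\GG$ be the product of countably many copies of $SU(2)$. Its irreducible
representations are indexed by the finitely supported sequences $(n_j)_{j\ge1}$ of
non-negative integers, the $j$th factor having dimension $n_j+1$. Put
$\ell((n_j))=\max_j2^{5j}n_j$. Then
\[
V(r)=\prod_jv(2^{-5j}r),\qquad\text{where }v(t)=\sum_{0\le n\le t}(n+1)^2 ,
\]
so $V$ grows faster than any polynomial. We have $v(8t)\le2^9v(t)$ for all $t$, and
$v(8t)=v(t)=1$ when $8t<1$. Therefore $V(8r)/V(r)\le(8r)^{9/5}$ for $r\ge1$, and
\eqref{series} holds. If $SU(2)$ is replaced by the circle, the same estimate gives a
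length function of super-polynomial growth on $\bigoplus_j\bZ$ to which
Theorem~\ref{main} applies.
\end{exam}

The next example illustrates Theorem~\ref{filtered}(b) in the absence of any symmetry.

\begin{exam}
Let $X\subset\bR^N$ be a compact smooth algebraic submanifold without boundary, of
dimension $d\ge1$, scaled to have diameter at most $1$. Let $\tau$ be a probability
measure whose density with respect to surface measure is measurable and lies between two
positive constants. Filter $C(X)$ by the degree of polynomials. Then
\[
K_r(x)=\sup\{|p(x)|^2:p\in A_r,\ \|p\|_2=1\}.
\]
It is known that this is comparable to $r^d$ for $r\ge1$, uniformly in $x$; see
\cite{BO}. We recall why.

By \cite{BLMT}, the tangential gradient of any $p\in A_r$ is bounded by
$Cr\|p\|_\infty$. So $|p|\ge\|p\|_\infty/2$ on a ball of radius $c/r$, and this gives
$K_r\le C'r^d$. In the other direction,
\[
q_m(t)=\frac{\sin((2m+1)\arcsin t)}{(2m+1)t}
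\]
is an even polynomial of degree $2m$. It satisfies $q_m(0)=1$ and
$|q_m(t)|\le C\min(1,(m|t|)^{-1})$ on $[-1,1]$. The polynomial $p(y)=q_m(|y-x|)^d$ then
has $p(x)=1$ and $\|p\|_2^2\le C''m^{-d}$.

So the filtration is quasi-homogeneous and has strong polynomial growth. Hence $L_D$ is
a Lip-norm, of metric dimension $d$.
\end{exam}

We finish by showing that \eqref{series} is sharp, using a family of groups from
Section~5 of \cite{CR}. Related Dirac operators on AF algebras are studied in \cite{CI}.
Let $G_1,G_2,\dots$ be non-trivial finite groups, and let $\Gamma$ be their direct sum.
Choose numbers with $b_1\ge8$ and $b_{n+1}\ge8b_n$. For $x\ne e$ put
$\ell(x)=\max\{b_n:x_n\ne e\}$, and put $\ell(e)=0$.

\begin{prop}\label{sharp}
For this length function the following are equivalent:
\begin{enumerate}
\item $\ell$ has summable doubling;
\item $L_D$ is a Lip-norm on $C^*_r(\Gamma)$;
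\item $\sum_n|G_n|^{1/2}/b_n<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The ratio $V(2^{k+3})/V(2^k)$ equals $|G_n|$ if $2^k<b_n\le2^{k+3}$, and it equals $1$
if there is no such $n$. For each $k$ there is at most one such $n$. For each $n$ there
are three such $k$, and they satisfy $1/b_n<2^{-k}\le8/b_n$. Hence (1) and (3) are
equivalent. By Theorem~\ref{main}, (1) implies (2).

To see that (2) implies (3), let $\Gamma_n=G_1\times\dots\times G_n$ and
$\Gamma_0=\{e\}$. With $\lambda$ the left regular representation, put
\[
p_n=|\Gamma_n|^{-1}\sum_{x\in\Gamma_n}\lambda_x,\qquad
v_n=|\Gamma_n|^{-1/2}\chi_{\Gamma_n},\qquad c_n=|G_n|^{1/2}/b_n .
\]
The projection $p_n$ averages over the cosets of $\Gamma_n$, and $\ell$ is constant on
every coset except $\Gamma_n$ itself. Write $\theta_{u,v}$ for the operator
$\xi\mapsto\langle v,\xi\rangle u$. Then
\[
[D,p_n]=\theta_{v_n,u_n}-\theta_{u_n,v_n},\qquad\text{where }u_n=(b_n-D)v_n .
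\]
The function $u_n$ is supported in $\Gamma_{n-1}$, and $0\le c_nu_n\le v_{n-1}$
pointwise. Hence the matrix entries of $\sum_{n=1}^Nc_n\theta_{u_n,v_n}$ are
non-negative, and they are dominated by those of $\sum_{n=1}^N\theta_{v_{n-1},v_n}$. The
norm of the latter operator is at most that of the Gram matrix of the $v_n$. Since
$0\le\langle v_m,v_n\rangle\le2^{-|m-n|/2}$, that norm is less than $6$. It follows that
$a_N=\sum_{n=1}^Nc_np_n$ satisfies $L_D(a_N)\le12$.

On the other hand, for $1\le n\le N$ we have $p_nv_N=v_N$ and
$\tau(p_n)=|\Gamma_n|^{-1}\le\frac12$. Therefore
\[
\|a_N-\tau(a_N)1\|\ge\tfrac12\sum_{n=1}^Nc_n .
\]
If $L_D$ is a Lip-norm then the left side is bounded in $N$, by
Proposition~\ref{criterion}. This gives (3).
\end{proof}

For instance, take $b_n=8^{n!}$ and $|G_n|=b_n^2$. Then
$1\le V(r)\le C_\varepsilon r^{2+\varepsilon}$ for $r\ge1$ and every $\varepsilon>0$, but
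$L_D$ is not a Lip-norm. So the bound $2$ on the gap between the exponents in
Proposition~\ref{compare}(a) cannot be increased without losing the conclusion of
Theorem~\ref{main}.

\end{document}
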